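\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\ncS}{\mathrm{ncS}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Real noncommutative Kadison duality]{\textbf{A Direct Proof of Real Noncommutative Kadison Duality}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46A55, 47L07; Secondary 46L07, 47L25}

\begin{document}

\begin{abstract}
We give a short proof of Blecher and McClure's categorical duality between real
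operator systems and real compact noncommutative (nc) convex sets. Both halves of
the duality are read off from one formula, which comes from the polar decomposition
of a matrix and the classical Hahn--Banach theorem. The proof uses no
complexification and no matricial separation theorem, and does not assume Kadison's
theorem. It is the same over the real and complex fields, so it also gives the
dualities of Webster--Winkler and Davidson--Kennedy.
\end{abstract}
\maketitle

\section{Introduction}

In the classical duality of Kadison \cite{Kad,Alfsen}, a compact convex set is
recovered as the state space of its continuous affine functions, and a closed
function system is recovered as the continuous affine functions on its state space.
Webster and Winkler \cite{WW} extended this to complex operator systems using
matrix convex sets. Davidson and Kennedy \cite{DK} did so using nc convex sets,
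which also have infinite levels. The central theorem of Blecher and McClure's
paper \cite[Theorems 4.1 and 4.2]{BM} is the real case: evaluation gives
isomorphisms
\[ K \cong \ncS(A(K)), \qquad V \cong A(\ncS(V)) \]
for every real compact nc convex set $K$ and every closed real operator system $V$.
Our purpose is to give an elementary proof of this theorem.

In \cite{DK} the two isomorphisms have separate proofs. The first rests on the
matricial separation theorem of Effros and Winkler \cite{EW}. (For matrix cones
there is an easier separation argument; see \cite[Lemma 2.1]{FNT} and the
discussion in \cite{Kriel}.) The second rests on Kadison's theorem, together with
the identification of $A(K)$ with the classical affine functions on the first
level $K_1$. Over $\bR$ that identification is false, because skew elements vanish
on $K_1$, and it is pointed out in \cite{BM} that the complex proof of the second
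isomorphism does not carry over. Blecher and McClure therefore construct a
complexification $K_c$ of $K$, prove that $\ncS(V)_c \cong \ncS(V_c)$ and
$A(K)_c \cong A(K_c)$, and descend from the two complex theorems by diagram chases.

We replace all of this by Proposition \ref{decomp}. It says that a bounded
selfadjoint linear map $\varphi : A(K) \to M_n$, with $n$ finite, has the form
\[ \varphi(f) = a f(x) a - b f(y) b, \qquad f \in A(K), \]
for points $x, y \in K_n$ and positive matrices $a, b$, with control of the trace
of $a^2+b^2$. We then put $f = 1$, in two situations. 1)\ If $\varphi$ is a matrix
state this forces $b = 0$ and $a = 1$. So $\varphi$ is evaluation at $x$, which
gives the first isomorphism. 2)\ If $K = \ncS(V)$ and $\varphi$ vanishes on $V$,
it forces $a = b$. Then $x$ and $y$ have the same compression to the range of $a$,
so $\varphi = 0$. With $n = 2$ this gives the second isomorphism.

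The ingredients are known. The closest earlier work is that of Hartz and Lupini
\cite[Section 2]{HL}, who adapt a construction from \cite{WW} to attach ordinary
compact convex sets $\Gamma_n$ to a compact matrix convex set, and so obtain
matricial Carath\'eodory, Minkowski and Krein--Milman theorems. Our set $\Sigma$ is
a version of $\Gamma_n$, and Lemma \ref{polar} and the verification that $\Sigma$
is compact and convex are variants of their arguments. The correspondence
$\varphi \mapsto s_\varphi$ below is the standard one from
\cite[Chapter 6]{Pnbook}, and the use of off-diagonal $2 \times 2$ matrices is
also familiar from that book. For $n = 1$ our formula is the classical
decomposition of a functional on an order unit space \cite[Section II.1]{Alfsen},
and a scalar prototype of the argument in 2) appears in \cite[Section 2.1]{Breg}.
The formula is also in the spirit of Blecher and Hay's description of the dual of
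an operator system as a nc base norm space \cite{BH}. Our contribution is to prove
the formula directly, before any duality is known, and to observe that it yields
both halves of the duality over either field.

Section \ref{SecPrelim} collects the definitions, Section \ref{SecDecomp} proves
the formula, and Section \ref{SecDuality} deduces the duality. No result from the
works just mentioned is used in the proofs.

\section{Preliminaries}\label{SecPrelim}

\subsection{Operator Systems and Operator Spaces}
Throughout, $\bF$ is $\bR$ or $\bC$, and linear means $\bF$-linear. We fix an
infinite cardinal $\kappa$, and $m, n$ denote nonzero cardinals at most $\kappa$.
We write $M_{m,n} = B(\ell^2_n, \ell^2_m)$ and $M_n = M_{n,n}$, over $\bF$. For
finite $n$, $\tr$ is the trace on $M_n$ normalized by $\tr(1_n) = 1$.

An {\em operator system} $V$ is a selfadjoint subspace of $B(H)$ containing $1$,
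where $H \neq 0$ is a Hilbert space over $\bF$. It is {\em closed} if it is norm
closed. The norm and order on $M_n(V)$, $n \in \bN$, are those of $B(H^n)$, and
positive elements are required to be selfadjoint. For $v \in M_n(V)$ we have
\begin{equation}\label{normorder}
\| v \| \leq 1 \iff \begin{bmatrix} 1 & v \\ v^* & 1 \end{bmatrix} \geq 0 .
\end{equation}
Applying a unital completely positive (ucp) map $\varphi$ to this matrix shows that
$\varphi$ is completely contractive, and that it is {\em selfadjoint}:
$\varphi(v^*) = \varphi(v)^*$. A {\em unital complete order isomorphism} is a ucp
bijection with ucp inverse.

If $E$ is a dual operator space with predual $E_*$, then $M_n(E)$ is the space
$CB(E_*, M_n)$ of completely bounded maps, with the point-weak* topology. Scalar
matrices act by $(\alpha x \beta)(w) = \alpha \, x(w) \beta$ for $w \in E_*$.

\subsection{Noncommutative convex sets and affine functions}\label{SecDefs}
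A {\em compact nc convex set} over $E$ is a family $K = \bigsqcup_n K_n$ of
nonempty compact sets $K_n \subseteq M_n(E)$ which is closed under the following
operations:
\begin{enumerate}
\item {\em direct sums} $\sum_i \alpha_i x_i \alpha_i^*$, where the
$x_i \in K_{n_i}$ form a bounded family and the $\alpha_i \in M_{n,n_i}$ are
isometries with $\sum_i \alpha_i \alpha_i^* = 1_n$;
\item {\em compressions} $\beta^* x \beta$, where $x \in K_m$ and
$\beta \in M_{m,n}$ is an isometry.
\end{enumerate}
A map is {\em nc affine} if it preserves levels, direct sums and compressions, and
is {\em continuous} if it is so at each level. The inverse of a nc affine bijection
is nc affine. (It clearly preserves compressions. Since summands are compressions
of their direct sum, their preimages form a bounded family, and so it preserves
direct sums too.)

We denote by $A(K)$ the space of continuous nc affine maps
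$K \to \bigsqcup_n M_n$. For $w \in E_*$ the function $\hat{w}(x) = x(w)$ belongs
to $A(K)$. Hence $A(K)$ separates the points of $K$.

The {\em nc state space} $\ncS(V)$ of an operator system $V$ has as its $n$th level
the ucp maps $V \to M_n$. It is a compact nc convex set over $V^*$, since direct
sums, compressions and point-weak* limits of ucp maps are ucp, and each level lies
in a product of weak* compact balls.

\subsection{Affine maps as an operator system}
Every $f \in A(K)$ is bounded. Indeed let $x \in K_m$, let
$\xi, \eta \in \ell^2_m$ be unit vectors, and let $\beta$ be an isometry onto their
span. Then
\[ |\ip{f(x) \xi}{\eta}| \leq \| \beta^* f(x) \beta \| = \| f(\beta^* x \beta) \| , \]
and $\beta^* x \beta$ lies in $K_1$ or $K_2$, where $f$ is bounded by compactness.
Thus $f \mapsto \bigoplus_{x \in K} f(x)$ realizes $A(K)$ as an operator system,
with $f^*(x) = f(x)^*$ and $1(x) = 1_m$. It is closed, since uniform limits preserve
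continuity and the nc affine identities. For $g = [g_{ij}] \in M_n(A(K))$ put
$g(x) = [g_{ij}(x)]$. Then $\| g \| = \sup_{x \in K} \| g(x) \|$, and $g \geq 0$ if
and only if every $g(x) \geq 0$. In particular each evaluation
$\delta_x : f \mapsto f(x)$ is ucp.

\section{Selfadjoint Maps on $A(K)$}\label{SecDecomp}

In this section $K$ is a compact nc convex set and $n \in \bN$.

\begin{lemma}\label{polar}
Let $x \in K_m$ and $\gamma \in M_{m,n}$, and put $a = (\gamma^* \gamma)^{1/2}$.
Then there is $y \in K_n$ with $\gamma^* f(x) \gamma = a f(y) a$ for all
$f \in A(K)$.
\end{lemma}

\begin{proof}
We may assume that $m \geq n$, by replacing $x$ with a direct sum of $n$ copies of
$x$ and adding zero rows to $\gamma$. The partial isometry in the polar
decomposition of $\gamma$ then extends to an isometry $u \in M_{m,n}$ with
$\gamma = ua$. Take $y = u^* x u$.
\end{proof}

Let $X$ be the real normed space of selfadjoint elements of $M_n(A(K))$. Let
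$e_1, \dots, e_n$ be the standard basis of $\bF^n$, and let $e$ be the unit vector
$n^{-1/2}(e_1, \dots, e_n)$ in $(\bF^n)^n$. A selfadjoint linear map
$\varphi : A(K) \to M_n$ defines a real valued functional
\[ s_\varphi(g) = \ip{[\varphi(g_{ij})] \, e}{e}
 = \frac{1}{n} \sum_{i,j} \varphi(g_{ij})_{ij} , \qquad g \in X . \]
The real linear map $\varphi \mapsto s_\varphi$ is one-to-one. To see this, note
that the same formula defines an $\bF$-linear functional on all of $M_n(A(K))$,
whose real part at $g$ is $s_\varphi(\frac{1}{2}(g + g^*))$. If $s_\varphi = 0$
this functional is therefore zero, and testing it on matrices with one nonzero
entry gives $\varphi = 0$.

\begin{prop}\label{decomp}
Let $\varphi : A(K) \to M_n$ be a selfadjoint linear map with
$\| s_\varphi \| \leq 1$. Then there are $x, y \in K_n$ and positive $a, b \in M_n$
such that $\tr(a^2 + b^2) = 1$ and
\[ \varphi(f) = a f(x) a - b f(y) b, \qquad f \in A(K). \]
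\end{prop}

\begin{proof}
Let $\Sigma \subseteq X^*$ be the set of functionals
$g \mapsto \ip{g(x) \xi}{\xi}$, where $x \in K_m$ for some $m$, and
$\xi \in (\ell^2_m)^n$ is a unit vector. The norm of a selfadjoint operator on a
real or complex Hilbert space is its numerical radius, so
\begin{equation}\label{norming}
\| g \| = \sup_{s \in \Sigma} |s(g)|, \qquad g \in X .
\end{equation}

The set $\Sigma$ is convex. Indeed if $s, s'$ come from $(x, \xi)$ and
$(x', \xi')$, and $0 \leq t \leq 1$, then $ts + (1-t)s'$ comes from $x \oplus x'$
and the unit vector with components $\sqrt{t} \, \xi_j \oplus \sqrt{1-t} \, \xi'_j$.

The unit vectors in $(\ell^2_m)^n$ are exactly the vectors
$\xi = n^{-1/2} (\gamma e_1, \dots, \gamma e_n)$ with $\gamma \in M_{m,n}$ and
$\tr(\gamma^* \gamma) = 1$, and the functional coming from $(x,\xi)$ is then
$s_{\gamma^* \delta_x \gamma}$. So by Lemma \ref{polar},
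\begin{equation}\label{param}
\Sigma = \{ s_{a \delta_x a} : x \in K_n, \ a \in M_n, \ a \geq 0, \ \tr(a^2) = 1 \} .
\end{equation}
Thus $\Sigma$ is weak* compact, being a continuous image of a compact set of pairs
$(x,a)$.

Consequently the convex hull of $\Sigma \cup (-\Sigma)$ is the weak* compact set
\[ D = \{ ts - (1-t)s' : s, s' \in \Sigma, \ 0 \leq t \leq 1 \} . \]
If $s_\varphi \notin D$, then the Hahn--Banach theorem and \eqref{norming} give
$g \in X$ with $s_\varphi(g) > \sup_{s \in D} s(g) = \| g \|$, contrary to
hypothesis. So $s_\varphi = ts - (1-t)s'$ with $s, s'$ as in \eqref{param}.
Absorbing $\sqrt{t}$ and $\sqrt{1-t}$ into the two positive matrices, we get
$s_\varphi = s_{a \delta_x a - b \delta_y b}$ with $\tr(a^2) = t$ and
$\tr(b^2) = 1-t$. Since $s_\varphi$ determines $\varphi$, we are done.
\end{proof}

\section{Real Categorical Duality}\label{SecDuality}

The next two results are \cite[Theorems 4.1 and 4.2]{BM}. Their complex cases are
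\cite[Theorems 3.2.2 and 3.2.3]{DK}.

\begin{theorem}\label{sets}
For every real or complex compact nc convex set $K$, the map
$\Lambda : x \mapsto \delta_x$ is a nc affine homeomorphism of $K$ onto
$\ncS(A(K))$.
\end{theorem}

\begin{theorem}\label{systems}
For every closed real or complex operator system $V$, the map $v \mapsto \hat{v}$,
where $\hat{v}(x) = x(v)$, is a unital complete order isomorphism of $V$ onto
$A(\ncS(V))$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{sets}]
The map $\Lambda$ is continuous and nc affine because each $f \in A(K)$ is, and it
is one-to-one because $A(K)$ separates points. All levels are compact and
Hausdorff, so it suffices to show that every ucp map $\varphi : A(K) \to M_n$ is an
evaluation.

Suppose that $n$ is finite. Since $\varphi$ is selfadjoint and completely
contractive, we have $\| s_\varphi \| \leq 1$. Take $x, y, a, b$ as in Proposition
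\ref{decomp}. Putting $f = 1$ gives $a^2 - b^2 = 1_n$. As $\tr(a^2 + b^2) = 1$, it
follows that $\tr(b^2) = 0$. Hence $b = 0$, $a = 1_n$ and $\varphi = \delta_x$.

Suppose that $n$ is infinite. For each nonempty finite set $J$ of indices, consider
the closed set
\[ C_J = \{ x \in K_n : f(x)_{ij} = \varphi(f)_{ij}
 \text{ for all } f \in A(K) \text{ and } i, j \in J \} . \]
By the finite case, the $J \times J$ corner of $\varphi$ is $\delta_y$ for some
$y \in K_{|J|}$. Form the direct sum of $y$, placed in the coordinates $J$, with a
copy of one fixed point of $K_1$ in each remaining coordinate. This lies in $C_J$,
so $C_J \neq \emptyset$. Since $C_{J \cup J'} \subseteq C_J \cap C_{J'}$ and $K_n$ is
compact, some $x$ lies in every $C_J$. Then $\varphi = \delta_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{systems}]
Let $V \subseteq B(H)$ and $K = \ncS(V)$. We have $\hat{v} \in A(K)$ by Section
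\ref{SecDefs}, and $v \mapsto \hat{v}$ is ucp because each $x \in K$ is. The
compressions of $V$ to finite dimensional subspaces of $H$ are points of $K$, so
$[\hat{v}_{ij}] \geq 0$ implies $[v_{ij}] \geq 0$. By \eqref{normorder} our map is
thus isometric, and it is a unital complete order isomorphism onto a closed
selfadjoint subspace $\hat{V}$ of $A(K)$. By the Hahn--Banach theorem it remains to
show that a contractive linear functional $\ell$ on $A(K)$ which vanishes on
$\hat{V}$ is zero.

Define a selfadjoint linear map $\varphi : A(K) \to M_2$ by
\[ \varphi(f) = \begin{bmatrix} 0 & \ell(f) \\[2pt] \overline{\ell(f^*)} & 0 \end{bmatrix} . \]
It vanishes on $\hat{V}$, and $s_\varphi(g) = {\rm Re} \, \ell(g_{12})$, so that
$\| s_\varphi \| \leq 1$. Take $x, y, a, b$ as in Proposition \ref{decomp}. Since
$\varphi(1) = 0$ we have $a^2 = b^2$. Hence $a = b$, and
\[ \varphi(f) = a \, (f(x) - f(y)) \, a, \qquad f \in A(K) . \]
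If $a = 0$ we are done. Otherwise let $\beta$ be an isometry onto the range of $a$.
For $c \in M_2$, the equations $aca = 0$ and $\beta^* c \beta = 0$ both say that
$\ip{c \xi}{\eta} = 0$ for all $\xi, \eta$ in this range. As every $f \in A(K)$
preserves compressions, we obtain
\begin{equation}\label{kernel}
\varphi(f) = 0 \iff f(\beta^* x \beta) = f(\beta^* y \beta) .
\end{equation}
Taking $f = \hat{v}$ shows that the ucp maps $\beta^* x \beta$ and
$\beta^* y \beta$ agree at every $v \in V$. That is, they are the same point of
$K$. So the right side of \eqref{kernel} holds for all $f \in A(K)$. Thus
$\varphi = 0$, and $\ell = 0$.
\end{proof}

\begin{cor}
Over $\bR$, and over $\bC$, the functors $A$ and $\ncS$ give a dual equivalence
between compact nc convex sets with continuous nc affine maps, and closed operator
systems with ucp maps.
\end{cor}

\begin{proof}
A continuous nc affine map $\tau : K \to L$ induces the ucp map
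$f \mapsto f \circ \tau$ from $A(L)$ to $A(K)$. A ucp map $\psi : V \to W$ induces
the continuous nc affine map $y \mapsto y \circ \psi$ from $\ncS(W)$ to $\ncS(V)$.
These assignments are contravariant functors. The isomorphisms in the two theorems
are natural, since $\delta_{\tau(x)}(f) = \delta_x(f \circ \tau)$ and
$\widehat{\psi(v)}(y) = \hat{v}(y \circ \psi)$.
\end{proof}

{\bf Remarks.} 1)\ The last part of the proof of Theorem \ref{systems} shows that
for any compact nc convex set $K$, a unital selfadjoint subspace of $A(K)$ which
separates the points of $K_1$ and of $K_2$ is dense. Over $\bR$ the second level
cannot be omitted. For example, if $V$ is $\bC$ viewed as a real operator system
and $K = \ncS(V)$, then $K_1$ is a singleton, yet the constants are not dense in
$A(K) \cong V$.

\smallskip

2)\ If one allows only finite levels, and deletes the last paragraph of the proof
of Theorem \ref{sets}, the same arguments apply to compact matrix convex sets in
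any Hausdorff locally convex space $E$. The continuous dual of $E$ takes the place
of $E_*$. This proves the duality of \cite[Proposition 3.5]{WW} and its real
version.

\end{document}
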